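# Iteration-complexity of classical augmented Lagrangian methods and ADMM with a constant penalty parameter for solving linearly constrained nonconvex composite optimization problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies three classical methods for linearly constrained nonconvex composite optimization: the proximal method of multipliers, its single-loop linearized version, and two-block ADMM with both blocks nonsmooth. Each uses the full multiplier update and a constant penalty parameter that does not depend on the tolerance $\varepsilon$. For every sufficiently large penalty, the methods find an $\varepsilon$-approximate stationary point in $\mathcal O(\varepsilon^{-2})$ iterations when the composite term is polyhedral, without any constraint qualification or bounded domain. The same bound holds for every semialgebraic convex composite term with bounded domain and almost every right-hand side. For an arbitrary convex composite term with bounded domain, the methods converge linearly for almost every linear cost term and right-hand side. They also converge linearly on every quadratic program that is bounded below. The exceptional sets cannot be removed: on a semialgebraic problem with four variables and a Slater point, each method has a nonconvergent orbit however large the penalty is.

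## 1 Introduction

This paper analyzes classical multiplier methods, run with a constant penalty parameter, for the problem
$$\phi^*:=\inf\{\phi(z):=f(z)+h(z):Az=b\},\tag{1}$$
where $A:\mathbb R^n\to\mathbb R^l$ is linear, $h$ is closed, proper and convex, and $f$ is a possibly nonconvex function with Lipschitz gradient. Given tolerances $\hat\rho,\hat\eta>0$, a triple $(z,s,p)$ is a *$(\hat\rho,\hat\eta)$-approximate stationary point* if
$$s\in\nabla f(z)+\partial h(z)+A^*p,\qquad\|s\|\le\hat\rho,\qquad\|Az-b\|\le\hat\eta.\tag{2}$$
We write $\varepsilon:=\min\{\hat\rho,\hat\eta\}$. The methods use the augmented Lagrangian
$$\mathcal L_c(z;p):=\phi(z)+\langle p,Az-b\rangle+\frac c2\|Az-b\|^2\tag{3}$$
and the classical update
$$p_k=p_{k-1}+c(Az_k-b).\tag{4}$$
They differ in how $z_k$ is computed.

- **PAL**, the proximal method of multipliers [25], approximately minimizes $\mathcal L_c(\cdot;p_{k-1})+\|\cdot-z_{k-1}\|^2/(2\lambda)$ by an accelerated composite gradient (ACG) method.
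- **LAL**, its linearized version, takes the single step
$$z_k=\operatorname{prox}_{\lambda h}\big(z_{k-1}-\lambda[\nabla f(z_{k-1})+A^*(p_{k-1}+c(Az_{k-1}-b))]\big).$$
- **ADMM** applies when $z=(x,y)$, $f$ and $h$ are separable in $x$ and $y$, and $Az=A_1x+A_2y$. It sets
$$x_k=\operatorname{argmin}_x\mathcal L_c(x,y_{k-1};p_{k-1}),\qquad y_k=\operatorname{argmin}_y\mathcal L_c(x_k,y;p_{k-1}).$$

Melo, Monteiro and Wang [21] analyzed PAL after multiplying the old multiplier in (3) and (4) by $1-\theta$, where $\theta\in(0,1]$. They proved the bound $\tilde{\mathcal O}(\varepsilon^{-3})$, and the bound $\tilde{\mathcal O}(\varepsilon^{-5/2})$ under Slater-type assumptions. They left the classical case $\theta=0$ open, although it was the fastest variant in their experiments.

The two cases differ in an essential way. For $\theta>0$, a limit of the iterates satisfies $c(Az-b)=\theta p$, so $c$ must in general grow without bound as $\varepsilon\to0$. For $\theta=0$, the fixed points are exactly the stationary pairs, and one may hope that a single finite $c$ serves every tolerance. That hope is the original reason for using multipliers.

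We show that it is justified in the following cases, for all three methods and every sufficiently large constant $c$. The last two rows assume bounded feasible sets.

| Convex term $h$ | Data covered | Iterations |
|---|---|---|
| polyhedral | every $f$, every feasible $b$ | $\mathcal O(\varepsilon^{-2})$ |
| polyhedral | every quadratic $f$, every feasible $b$ | $\mathcal O(\log(1/\varepsilon))$ |
| semialgebraic | every $f$, almost every feasible $b$ | $\mathcal O(\varepsilon^{-2})$ |
| arbitrary | $f+\langle q,\cdot\rangle$, almost every $q$ and feasible $b$ | $\mathcal O(\log(1/\varepsilon))$ |

We also show that it is false in general. There is a problem satisfying all the assumptions of [21] on which no large constant penalty makes any of the three methods converge from all bounded starting points.

The analysis does not use $\mathcal L_c$ as a merit function. When $c$ is large, $p_k$ tracks the multipliers of an exact proximal subproblem of (1). Our potential is the Moreau envelope of (1) plus the squared distance from $p_k$ to those multipliers, divided by $2c$. It decreases under one Lipschitz-type condition on multipliers, which we verify in each row of the table. The threshold for $c$ and the constants in the table depend on the instance and on a bound for the starting point.

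*Related works.* We first discuss methods whose parameters depend on the tolerance. Besides [21], these include the penalty method of [17] and the method of [14]. The latter uses the classical update (4), assumes a bounded domain and a Slater point, and increases $c$ to a size determined by $\varepsilon$. The recent method of [16] keeps $c$ constant but uses an $\varepsilon$-dependent dual regularization, and has complexity of order $\varepsilon^{-3}$. For the related nonconvex-concave minimax problem, $\varepsilon^{-5/2}$ is the optimal dimension-free order for game stationarity [22]. This is compatible with our results, whose constants are not uniform over instances.

We next discuss results with constant parameters. Local convergence under second-order sufficiency is classical [4, 11]. The standard global analyses of nonconvex ADMM [13, 15, 27] need a smooth block whose matrix has a large enough range. The analysis of PAL in [28] needs a Lipschitz-type hypothesis on subgradients, and [18] treats smooth equality constraints.

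The closest work is that of Zhang and Luo [29, 30]. They obtain $\mathcal O(\varepsilon^{-2})$ when $h$ is the indicator of a polyhedron, and linear convergence for quadratic programs. An extension to convex inequality constraints under a regularity condition appears in [31]. Their method modifies LAL by adding a proximal term centered at a slowly moving average and by taking a small dual stepsize. Our results show that neither change is needed when $c$ is large. To our knowledge, global convergence of the three unmodified methods was open even for quadratic programs over polytopes.

Several ingredients come from earlier work. The Moreau envelope appears as a potential in [6, 29], and [29] combines it with a dual error bound. The arguments for convergence of the whole sequence follow [2, 20]. Genericity through Sard-type theorems goes back to [26]; see also [8, 9]. Our semialgebraic lemma is in the spirit of [19]. The counterexample uses a known phenomenon [1]: quadratic growth can hold although no single multiplier certifies it.

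*Organization of the paper.* Section 2 gives the assumptions and the results quoted from the literature. Section 3 introduces a framework containing the three methods and states the main results. Section 4 analyzes the framework, Section 5 verifies its hypotheses, and Section 6 constructs the counterexample. Section 7 contains closing remarks.

### 1.1 Notation and basic definitions

Norms are Euclidean, and $\|x\|_G^2:=\langle Gx,x\rangle$ for a positive semidefinite matrix $G$. The indicator function of a set $S$ is $\iota_S$, and $h^*$ is the conjugate of $h$. We set
$$g:=h+\iota_{\{z:Az=b\}},\qquad\Phi:=f+g,\qquad\partial\phi:=\nabla f+\partial h,\qquad\partial\Phi:=\nabla f+\partial g.$$
A point $z$ is *stationary* if $0\in\partial\Phi(z)$. The closed convex set
$$P(z,s):=\{p\in\mathbb R^l:s\in\partial\phi(z)+A^*p\}$$
collects the multipliers that produce the residual $s$ at $z$. A pair $(z,p)$ is *stationary* if $Az=b$ and $p\in P(z,0)$. The words "almost every" refer to Lebesgue measure.

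## 2 Problem of interest and background materials

The first subsection lists the conditions imposed on (1). The second records the known results used in the proofs.

### 2.1 Problem of interest and regularity conditions

The standing assumptions are:

- **(A1)** $A\ne0$, $h$ is closed, proper and convex, and $\mathcal F:=\{z\in\operatorname{dom}h:Az=b\}\ne\emptyset$;
- **(A2)** $f:\mathbb R^n\to\mathbb R$ has an $L$-Lipschitz gradient, and $f+\frac m2\|\cdot\|^2$ is convex for some $m>0$;
- **(A3)** $\phi^*>-\infty$.

For $\psi\in\{\phi,\Phi\}$, $\xi\in\partial\psi(z)$ and $\xi'\in\partial\psi(z')$, they give
$$\psi(z')\ge\psi(z)+\langle\xi,z'-z\rangle-\frac m2\|z'-z\|^2,\tag{5}$$
$$\langle\xi-\xi',z-z'\rangle\ge-m\|z-z'\|^2.\tag{6}$$

The next three conditions are invoked only where stated.

- **(M)** There are $\kappa,\varrho>0$ with the following property. If $s'\in\partial\Phi(z')$, then $P(z',s')\neq\emptyset$, and
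$$\operatorname{dist}(p,P(z',s'))\le\kappa\big(m\|z-z'\|+\|s\|+\|s'\|\big)\tag{7}$$
whenever $p\in P(z,s)$ and $\|Az-b\|\le\varrho$.
- **(L)** For every $\ell\in\mathbb R$ there are $\vartheta\in[1/2,1)$ and $\kappa',\varrho'>0$ such that $|\phi(z)-\ell|^\vartheta\le\kappa'\|s\|$ whenever $s\in\partial\Phi(z)$ and $\|s\|+|\phi(z)-\ell|\le\varrho'$. We write **(L$_{1/2}$)** if $\vartheta=1/2$ is always possible.
- **(B)** The set $\{z\in\operatorname{dom}h:\|Az\|\le t\}$ is bounded for every $t$.

Condition (M) is the central one. It says that nearby approximate stationary points have nearby multipliers, and it allows multipliers to be nonunique or unbounded. Condition (L) is the Łojasiewicz inequality. Condition (B) holds, for example, if $\operatorname{dom}h$ is bounded.

### 2.2 Background results

We use standard convex analysis from [24] and the following facts.

- **(R1)** [12] For each matrix $B$ there is $H$ such that $\operatorname{dist}(p,\{p':Bp'\le a\})\le H\|(Bp-a)_+\|$ whenever that set is nonempty.
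- **(R2)** [23] If the graph of a multifunction $S$ is a finite union of convex polyhedra, then there is $H$ such that, for all small $s$, every point of $S(s)$ lies within $H\|s\|$ of a point of $S(0)$.
- **(R3)** [10] If $N:\mathbb R^d\to\mathbb R^d$ is Lipschitz, then for almost every $a$, the map $N$ has an invertible derivative at every point of $N^{-1}(a)$. This follows from Rademacher's theorem and the area formula.
- **(R4)** [7] A semialgebraic set of positive measure has interior points, and a semialgebraic function is continuous outside a closed null set. A semialgebraic multifunction with nonempty values has a semialgebraic selection. If $F(\mu,x)$ is semialgebraic and $x$ ranges over an interval, then there is $J$ with the following property: for every $\mu$, the interval splits into at most $J$ pieces inside which $F(\mu,\cdot)$ is $C^2$ with monotone first and second derivatives.
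- **(R5)** [5] If $f$ and $h$ are semialgebraic and $\mathcal F$ is bounded, then (L) holds.
- **(R6)** [3, Chapter 10] Let $\Psi$ be the sum of $h$ and a $\mu$-strongly convex function with $M$-Lipschitz gradient, and let $z^\sharp$ be its minimizer. For $\sigma\in(0,1)$, an ACG method started at $z^-$, with one proximal gradient step added at each end, finds $v\in\partial\Psi(z)$ with $\|v\|\le\sigma\mu\|z^--z^\sharp\|$ in $\mathcal O(\sqrt{M/\mu}\,\log(2M/(\sigma\mu)))$ iterations.

## 3 The constant penalty framework and main complexity results

The first subsection presents a general framework and its iteration-complexity. The second applies it to PAL, LAL and ADMM, and states the negative result.

### 3.1 The framework and its iteration-complexity

---

**Constant Penalty (CP) Framework**

**(0)** Let $(z_0,p_0)$, scalars $c>0$, $\gamma\ge16m$, $\chi\ge1$, and a positive semidefinite matrix $G$ be given, with
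$$G+cA^*A\succeq\gamma I,\qquad G\preceq\chi\gamma I.\tag{8}$$
Set $k=1$.

**(1)** Find $(z_k,s_k)$ such that, with $p_k$ given by (4) and
$$d_k^2:=\|z_k-z_{k-1}\|_G^2+c\|Az_k-b\|^2,$$
one has
$$p_k\in P(z_k,s_k),\qquad\|s_k\|^2\le\chi\gamma d_k^2,\tag{9}$$
and, for every $u$ with $Au=b$,
$$\langle s_k+G(z_k-z_{k-1}),\,z_k-u\rangle\le\tfrac18d_k^2+m\|z_k-u\|^2.\tag{10}$$

**(2)** Set $k\leftarrow k+1$ and go to (1).

---

The basic instance is an exact minimization of $\mathcal L_c(\cdot;p_{k-1})+\frac12\|\cdot-z_{k-1}\|_G^2$, for which the left side of (10) vanishes. The slack in (10) accommodates inexact solves, linearization and alternation. The point $z_0$ need not be feasible.

**Theorem 3.1.** *Assume (A1)–(A3) and (M), and let $R>0$ and $\chi\ge1$. There is a constant $\bar C$, depending only on problem (1), $R$ and $\chi$, such that every run of the CP framework with*
$$c\ge\bar C\sqrt\gamma,\qquad\|z_0\|\le R,\qquad\|p_0\|\le R\sqrt{c\gamma}$$
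*has the following properties:*

*a) $\sum_{k\ge1}d_k^2\le\bar C\gamma$, every cluster point of $\{z_k\}$ is stationary, and $(z_k,s_k,p_k)$ satisfies (2) for some*
$$k\le\Big\lceil\bar C\gamma\max\Big\{\frac{\chi\gamma}{\hat\rho^2},\frac1{c\hat\eta^2}\Big\}\Big\rceil;$$

*b) if (L) holds, then $(z_k,p_k)$ converges to a stationary pair;*

*c) if (L$_{1/2}$) holds, then $(z_k,p_k)$ converges R-linearly, and (2) is reached in $\mathcal O(\log(1/\varepsilon))$ iterations.*

The requirement $c\ge\bar C\sqrt\gamma$ can be met when $\gamma$ is proportional to $c$. This is what allows single-loop methods to be covered.

### 3.2 The three classical methods and their iteration-complexity

We fix the methods as follows.

- PAL uses a fixed $\lambda\le1/(16m)$. It accepts $z_k$ when some $v_k$ satisfies
$$v_k\in\partial\phi(z_k)+A^*p_k+\frac{z_k-z_{k-1}}\lambda,\qquad\|v_k\|^2\le\frac m{2\lambda}\|z_k-z_{k-1}\|^2.\tag{11}$$
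- LAL uses $\lambda=\tau/(c\|A\|^2)$ for a fixed $\tau\in(0,1)$.
- For ADMM, $A_1$ and $A_2$ are assumed injective. No proximal terms are added, and neither block needs to be smooth.

**Proposition 3.2.** *For all large $c$, the three methods are instances of the CP framework with $\chi$ independent of $c$, where ADMM is counted from the end of its first iteration. The scalar $\gamma$ is constant for PAL and proportional to $c$ for LAL and ADMM. For a given starting point, the bounds on $(z_0,p_0)$ in Theorem 3.1 hold with $R$ independent of $c$. For fixed $c$, the number of ACG iterations in a PAL step is bounded independently of $k$ and $\varepsilon$.*

The next result shows how widely (M) holds.

**Theorem 3.3.** *Let $h$ be closed, proper and convex, and let $A\ne0$.*

*a) If $h$ is polyhedral, then (M) holds for every $b\in A(\operatorname{dom}h)$ and every $f$ satisfying (A2). If $f$ is also quadratic, then (L$_{1/2}$) holds.*

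*b) If $h$ is semialgebraic and (B) holds, then there is a null set $\Sigma$, depending only on $h$ and $A$, such that (M) holds for every $b\in A(\operatorname{dom}h)\setminus\Sigma$ and every $f$ satisfying (A2).*

*c) If (A2) and (B) hold, then for almost every $(q,b)\in\mathbb R^n\times A(\operatorname{dom}h)$, the problem with $f$ replaced by $f+\langle q,\cdot\rangle$ satisfies (M) and (L$_{1/2}$).*

Combining these results gives the main theorem.

**Theorem 3.4.** *Consider a problem satisfying (A1)–(A3) that is covered by one of the cases of Theorem 3.3. For each of PAL, LAL and ADMM and each starting point, there is $\bar c$ such that the following statements hold for every constant penalty parameter $c\ge\bar c$:*

*a) a $(\hat\rho,\hat\eta)$-approximate stationary point is found in $\mathcal O(\varepsilon^{-2})$ iterations;*

*b) if $f$ and $h$ are semialgebraic and $\mathcal F$ is bounded, then the iterates converge to a stationary pair;*

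*c) if $h$ is polyhedral and $f$ is quadratic, or in case c) of Theorem 3.3, the iterates converge R-linearly and $\mathcal O(\log(1/\varepsilon))$ iterations suffice.*

*For PAL, the bounds also hold for the total number of ACG iterations.*

*Proof.* By Proposition 3.2, the hypotheses of Theorem 3.1 on $c$, $\gamma$ and the starting point hold for all large $c$. Theorem 3.3 supplies (M), and in case c) it also supplies (L$_{1/2}$). In case b), (R5) supplies (L). ∎

Two points deserve mention. First, case b) of Theorem 3.3 covers the quadratic problems over the spectraplex tested in [21], for almost every feasible right-hand side. Second, case c) needs no second derivatives and no algebraic structure.

The last result shows that (M) cannot be replaced by a Slater condition. Identify $\mathbb R^4$ with $\mathbb C^2$, write $z=(u,w)$, and consider
$$f=-\tfrac34|u|^2,\qquad h=\tfrac12|u|^2+\big|\tfrac12u^2-w\big|+\iota_{\{\|z\|\le3\}},\qquad\text{subject to }w=0.\tag{12}$$
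For ADMM, use the blocks $x=(u,w)$ and $y\in\mathbb C$, with the constraints $u-y=0$ and $w=0$.

**Theorem 3.5.** *In (12), $h$ is convex and semialgebraic, $\operatorname{dom}h$ is compact, and $0$ is both a Slater point and the only stationary point. Consider PAL with exact solves and any $\lambda<2/3$, LAL with any $\tau\in(0,1)$, or ADMM. For every $c\ge2$, the method has an orbit along which $|u_k|$, $|w_k|$ and $\|z_k-z_{k-1}\|$ are positive constants. The starting points of these orbits remain bounded as $c\to\infty$.*

For $\theta>0$, the method of [21] drives the stationarity residual below any tolerance at any admissible fixed penalty. Theorem 3.5 shows that this fails for $\theta=0$ under the same assumptions. Their normalization $p_0=0$ is obtained by adding $\langle p_0,w\rangle$ to $f$.

## 4 Proofs of Theorem 3.1 and Proposition 3.2

The first subsection constructs the potential and proves Theorem 3.1. The second checks that the three methods fit the framework.

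### 4.1 Proof of Theorem 3.1

Set $\alpha:=8m/\gamma\le1/2$, $r_k:=Az_k-b$ and $\Delta z_k:=z_k-z_{k-1}$. By (8),
$$8m\|x\|^2\le\alpha\big(\|x\|_G^2+c\|Ax\|^2\big)\qquad\forall x\in\mathbb R^n.\tag{13}$$
Hence the problem defining the envelope
$$E(z):=\min_u\Big\{\Phi(u)+\frac\alpha2\|u-z\|_G^2\Big\}$$
is strongly convex on $\{u:Au=b\}$. Let $\hat z_k$ be its solution for $z=z_k$. Then
$$\hat s_k:=\alpha G(z_k-\hat z_k)\in\partial\Phi(\hat z_k),$$
and $P_k:=P(\hat z_k,\hat s_k)$ is nonempty by (M). Define
$$e_k:=\sqrt\alpha\,\|z_k-\hat z_k\|_G,\qquad\delta_k:=\operatorname{dist}(p_k,P_k),\qquad D_k^2:=d_k^2+e_{k-1}^2,$$
and the nonnegative potential
$$V_k:=\frac{E(z_k)-\phi^*}\alpha+\frac{\delta_k^2}{2c}.$$

The first lemma bounds the quantities associated with the envelope.

**Lemma 4.1.** *We have $\|\hat s_k\|^2\le8\chi m\,e_k^2$ for $k\ge0$. For $k\ge1$,*
$$e_k^2\le\tfrac32D_k^2,\qquad\max\{\|\hat z_k-\hat z_{k-1}\|,\|z_k-\hat z_k\|\}\le\frac{D_k}{2\sqrt m}.$$

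*Proof.* The first bound follows from $G\preceq\chi\gamma I$ and $\alpha\gamma=8m$.

Let $x:=\hat z_k-\hat z_{k-1}$, so that $Ax=0$. By (6) for $\Phi$ and by (13),
$$\alpha\langle G(\Delta z_k-x),x\rangle\ge-m\|x\|^2\ge-\frac\alpha8\|x\|_G^2.$$
Thus $\langle G\Delta z_k,x\rangle\ge\frac78\|x\|_G^2$. This gives $\|x\|_G\le\frac87d_k$ and
$$\|\Delta z_k-x\|_G^2\le\|\Delta z_k\|_G^2-\tfrac34\|x\|_G^2\le d_k^2.$$
Therefore $e_k\le e_{k-1}+\sqrt\alpha\,d_k\le\sqrt{3/2}\,D_k$.

Finally, (13) and $\alpha\le1/2$ yield $8m\|x\|^2\le\frac12(\frac87)^2d_k^2\le2D_k^2$ and
$$8m\|z_k-\hat z_k\|^2\le e_k^2+\alpha c\|r_k\|^2\le2D_k^2.\qquad∎$$

Condition (M) turns these bounds into bounds on multipliers.

**Lemma 4.2.** *For $k\ge1$:*

*a) every $\hat p\in P_{k-1}$ satisfies $\operatorname{dist}(\hat p,P_k)\le8\kappa\sqrt{\chi m}\,D_k$;*

*b) if $\|r_k\|\le\varrho$, then $\delta_k\le2\kappa\sqrt{\chi\gamma}\,D_k$.*

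*Proof.* Apply (7) with $(z',s')=(\hat z_k,\hat s_k)$ and use Lemma 4.1. For a), take $(z,s)=(\hat z_{k-1},\hat s_{k-1})$. The right side of (7) is at most
$$\kappa\sqrt{\chi m}\,\big(\tfrac12+\sqrt8+\sqrt{12}\big)D_k\le8\kappa\sqrt{\chi m}\,D_k.$$
For b), take $(z,s)=(z_k,s_k)$. By (9) and $\sqrt m\le\sqrt\gamma/4$, the right side is at most
$$\kappa\big(\tfrac12\sqrt m+\sqrt{\chi\gamma}+\sqrt{12\chi m}\big)D_k\le2\kappa\sqrt{\chi\gamma}\,D_k.\qquad∎$$

The next lemma gives descent while the reference multiplier is held fixed.

**Lemma 4.3.** *Let $\hat p$ be the point of $P_{k-1}$ nearest to $p_{k-1}$. Then*
$$\frac{E(z_k)-\phi^*}\alpha+\frac{\|p_k-\hat p\|^2}{2c}+\frac18D_k^2\le V_{k-1}.\tag{14}$$

*Proof.* Put $a:=z_k-\hat z_{k-1}$ and $a_-:=z_{k-1}-\hat z_{k-1}$. Then $a-a_-=\Delta z_k$ and $Aa=r_k$. Apply (6) to
$$s_k-A^*p_k\in\partial\phi(z_k),\qquad\alpha Ga_--A^*\hat p\in\partial\phi(\hat z_{k-1}),$$
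and use (10) with $u=\hat z_{k-1}$. Together with (13), this gives
$$\langle G\Delta z_k,a\rangle+\langle p_k-\hat p,r_k\rangle+\alpha\langle Ga_-,a\rangle\le\tfrac18d_k^2+2m\|a\|^2\le\tfrac18d_k^2+\frac\alpha4\big(\|a\|_G^2+c\|r_k\|^2\big).$$
By (4), the three terms on the left are
$$\begin{aligned}
\langle G\Delta z_k,a\rangle&=\tfrac12\big(\|a\|_G^2-\|a_-\|_G^2+\|\Delta z_k\|_G^2\big),\\
\langle p_k-\hat p,r_k\rangle&=\tfrac1{2c}\big(\|p_k-\hat p\|^2-\delta_{k-1}^2\big)+\tfrac c2\|r_k\|^2,\\
\alpha\langle Ga_-,a\rangle&=\tfrac\alpha2\big(\|a\|_G^2-\|\Delta z_k\|_G^2\big)+\tfrac12e_{k-1}^2.
\end{aligned}$$
Substituting and using $\alpha\le1/2$, we obtain
$$\tfrac12\big(\|a\|_G^2-\|a_-\|_G^2\big)+\tfrac1{2c}\big(\|p_k-\hat p\|^2-\delta_{k-1}^2\big)+\tfrac18d_k^2+\tfrac12e_{k-1}^2\le0.$$
Testing the definition of $E(z_k)$ with $u=\hat z_{k-1}$ gives $E(z_k)-E(z_{k-1})\le\frac\alpha2(\|a\|_G^2-\|a_-\|_G^2)$. Inequality (14) follows. ∎

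Moving the reference multiplier from $P_{k-1}$ to $P_k$ has a cost, which the factor $1/c$ makes small.

**Proposition 4.4.** *Suppose that*
$$c\ge256\,\chi\kappa^2\sqrt{m\gamma}\qquad\text{and}\qquad c\ge\frac{256\,\kappa\sqrt{2\chi mV_0}}\varrho.\tag{15}$$
*Then $V_k\le V_{k-1}-D_k^2/16$ for every $k\ge1$.*

*Proof.* We argue by induction, so $V_{k-1}\le V_0$. Let $\hat p$ be as in Lemma 4.3, and set $\delta':=\|p_k-\hat p\|$ and $\eta:=\operatorname{dist}(\hat p,P_k)$. Then $\delta_k\le\delta'+\eta$. In view of (14), it suffices to prove
$$\delta_k^2-\delta'^2\le\frac c8D_k^2.$$

If $\|r_k\|\le\varrho$, then Lemma 4.2 and (15) give
$$\delta_k^2-\delta'^2\le2\delta_k\eta\le32\chi\kappa^2\sqrt{m\gamma}\,D_k^2\le\frac c8D_k^2.$$

If $\|r_k\|>\varrho$, then $D_k\ge\sqrt c\,\varrho$. By (14), $\delta'\le\sqrt{2cV_0}\le\sqrt{2V_0}\,D_k/\varrho$. Lemma 4.2 a), (15) and $4m\le\sqrt{m\gamma}$ then give
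$$\delta_k^2-\delta'^2\le2\delta'\eta+\eta^2\le\Big(\frac{16\kappa\sqrt{2\chi mV_0}}\varrho+64\chi\kappa^2m\Big)D_k^2\le\frac c8D_k^2.\qquad∎$$

It remains to bound the initial potential.

**Lemma 4.5.** *If $\|z_0\|\le R$, $\|p_0\|\le R\sqrt{c\gamma}$, and the first inequality in (15) holds, then $V_0\le C_1\gamma$. Here $C_1$ depends only on (1), $R$ and $\chi$.*

*Proof.* Fix $\bar z$, $\bar s\in\partial\Phi(\bar z)$ and $\bar p\in P(\bar z,\bar s)$, independently of $c$ and $G$. By (8),
$$E(z_0)-\phi^*\le\phi(\bar z)-\phi^*+4\chi m(R+\|\bar z\|)^2=:\Delta_0.$$
Hence $e_0^2\le2\Delta_0$, and (13) gives
$$\sqrt{8m}\,\|\hat z_0-\bar z\|\le e_0+\sqrt\alpha\,\|z_0-\bar z\|_G\le2\sqrt{2\Delta_0}.$$
By (7) and Lemma 4.1, $\operatorname{dist}(\bar p,P_0)$ is therefore bounded in terms of (1), $R$ and $\chi$. Thus $\delta_0\le\|p_0\|+C_0$ for a constant $C_0$ of the same kind, and
$$V_0\le\frac{\gamma\Delta_0}{8m}+R^2\gamma+\frac{C_0^2}c.$$
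The claim follows because $c\ge1024\chi\kappa^2m$ and $\gamma\ge16m$. ∎

**Proof of Theorem 3.1.** a) Take $\bar C\ge16C_1$ so large that, by Lemma 4.5, the inequality $c\ge\bar C\sqrt\gamma$ implies (15). Proposition 4.4 gives
$$\sum_{k\ge1}D_k^2\le16V_0\le\bar C\gamma.$$
The iteration bound follows from (9) and $\|r_k\|^2\le d_k^2/c$. By Lemma 4.1, $z_k-\hat z_k\to0$ and $\hat s_k\to0$. Since $\partial\Phi$ has a closed graph, every cluster point is stationary.

b) Let $V_\infty:=\lim V_k$, $U_k:=V_k-V_\infty$ and $\ell:=\phi^*+\alpha V_\infty$. Then
$$U_k=\frac{\phi(\hat z_k)-\ell+e_k^2/2}\alpha+\frac{\delta_k^2}{2c}.$$
Since $r_k\to0$, Lemma 4.2 b) applies for large $k$. Hence $\delta_k$, $e_k$ and $\|\hat s_k\|$ are all $\mathcal O(D_k)$, and $\phi(\hat z_k)\to\ell$. Condition (L) now gives a constant $C$ such that, for large $k$,
$$U_k\le CD_k^{1/\vartheta},\qquad D_k^2\le16(U_{k-1}-U_k).\tag{16}$$

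If some $U_k$ vanishes, then all later $D_j$ vanish. Otherwise, concavity of $t\mapsto t^{1-\vartheta}$ and (16) give
$$D_{k+1}^2\le C'D_k\big(U_k^{1-\vartheta}-U_{k+1}^{1-\vartheta}\big),$$
and so $2D_{k+1}\le D_k+C'(U_k^{1-\vartheta}-U_{k+1}^{1-\vartheta})$. In both cases $\sum D_k<\infty$. For $k\ge2$, (4) and (8) give
$$\|p_k-p_{k-1}\|\le\sqrt c\,d_k,\qquad\gamma\|\Delta z_k\|^2\le2d_k^2+2d_{k-1}^2.\tag{17}$$
Thus $(z_k,p_k)$ converges. Its limit is a stationary pair because $s_k\to0$, $r_k\to0$, and $\partial\phi$ has a closed graph.

c) For $\vartheta=1/2$, (16) gives $U_k\le\frac{16C}{1+16C}U_{k-1}$ for large $k$. Hence $D_k$ decays geometrically, and the claims follow from (9) and (17). ∎

### 4.2 Proof of Proposition 3.2

*PAL and LAL.* Let $\gamma=1/\lambda$. For PAL take $G=\gamma I$, and for LAL take $G=\gamma I-cA^*A\succeq(1-\tau)\gamma I$. In both cases (8) holds with $\chi=4$, and $\gamma\ge16m$ for large $c$. Both methods satisfy
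$$v_k\in\partial\phi(z_k)+A^*p_k+G\Delta z_k,\qquad\|v_k\|^2\le\frac m2d_k^2.$$
For PAL this follows from (11). For LAL, the optimality condition of the proximal step gives the inclusion with $v_k=\nabla f(z_k)-\nabla f(z_{k-1})$. The inequality holds for large $c$ because $\|v_k\|^2\le L^2d_k^2/((1-\tau)\gamma)$.

Set $s_k:=v_k-G\Delta z_k$. Then $\|s_k\|\le(\sqrt{m/2}+\sqrt\gamma)d_k\le2\sqrt\gamma\,d_k$, which gives (9). Inequality (10) follows from
$$\langle v_k,z_k-u\rangle\le\frac{\|v_k\|^2}{4m}+m\|z_k-u\|^2.$$
A fixed starting point clearly satisfies the bounds in Theorem 3.1.

For the ACG count, apply (R6) to the PAL subproblem with $\mu=1/\lambda-m$, $z^-=z_{k-1}$ and $\sigma=\frac12\sqrt{\lambda m/2}$. Strong convexity gives $\|z-z^\sharp\|\le\sigma\|z^--z^\sharp\|$. Therefore $\|v\|\le2\sigma\mu\|z-z^-\|$, which implies (11).

*ADMM.* For large $c$, both subproblems are strongly convex. Take
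$$G=\operatorname{diag}(0,cA_2^*A_2),\qquad\gamma=\beta c,\qquad\chi=\max\{1,\|A\|^2/\beta\},$$
where $\beta$ is the smallest eigenvalue of $A^*A+\operatorname{diag}(0,A_2^*A_2)$. Injectivity of $A_1$ and $A_2$ gives $\beta>0$, and (8) holds.

Write $\phi=\phi_1(x)+\phi_2(y)$ and $\Delta y_k:=y_k-y_{k-1}$. The optimality conditions of the two subproblems give (9) with $s_k=(cA_1^*A_2\Delta y_k,\,0)$. For $Au=b$,
$$\langle s_k+G\Delta z_k,z_k-u\rangle=c\langle A_2\Delta y_k,r_k\rangle=\langle A_2\Delta y_k,p_k-p_{k-1}\rangle.$$
For $k\ge2$, apply (6) to $-A_2^*p_j\in\partial\phi_2(y_j)$ with $j=k-1,k$. It bounds the last expression by $m\|\Delta y_k\|^2$, which is at most $d_k^2/8$ for large $c$. This proves (10).

Finally, each $\phi_i$ is bounded below by a quadratic function. Compare $x_1$ with a fixed point of $\operatorname{dom}\phi_1$ in its subproblem, and divide by $c$. Since $A_1$ is injective, $x_1$ stays bounded as $c\to\infty$. The same argument bounds $y_1$. Hence $\|p_1\|=\mathcal O(c)=\mathcal O(\sqrt{c\gamma})$, as required. ∎

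## 5 Proof of Theorem 3.3

We begin with two lemmas shared by the cases, and then treat each case in its own subsection.

**Lemma 5.1.** *Suppose that $\phi$ takes finitely many values at stationary points. Suppose also that there is $H$ such that, whenever $s\in\partial\Phi(z)$ and $s$ is small, $z$ lies within $H\|s\|$ of a stationary point. Then (L$_{1/2}$) holds.*

*Proof.* If $s\in\partial\Phi(z)$ and $z^*$ is stationary, then (5), applied at both points, gives
$$|\phi(z)-\phi(z^*)|\le\|s\|\|z-z^*\|+\frac m2\|z-z^*\|^2.\tag{18}$$
Choose $z^*$ within $H\|s\|$ of $z$, so that the right side is $\mathcal O(\|s\|^2)$. If $\|s\|+|\phi(z)-\ell|$ is small enough, finiteness of the set of stationary values forces $\phi(z^*)=\ell$. ∎

Let $\Omega$ be the interior of $A(\operatorname{dom}h)$. Since $A(\operatorname{dom}h)$ is convex, it differs from $\Omega$ by a null set.

**Lemma 5.2.** *Assume (A2), (B) and $b\in\Omega$. There are $\varrho,C>0$ such that*
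$$\|p\|\le C(1+\|s\|)\qquad\text{whenever }p\in P(z,s)\text{ and }\|Az-b\|\le\varrho.$$
*Moreover, (M) holds provided (7) holds for all sufficiently small values of*
$$T:=m\|z-z'\|+\|s\|+\|s'\|.$$

*Proof.* Choose $\varrho>0$ and a polytope $Z\subset\operatorname{dom}h$ such that $A(Z)$ contains the ball of radius $2\varrho$ about $b$. For $p\ne0$, take $u\in Z$ with $Au=b-2\varrho p/\|p\|$. By (5),
$$\varrho\|p\|\le\langle p,Az-Au\rangle\le\phi(u)-\phi(z)+\|s\|\|u-z\|+\frac m2\|u-z\|^2.$$
The function $\phi$ is bounded above on $Z$. By (B), $z$ lies in a bounded set, on which $\phi$ is bounded below. This proves the first claim.

Since $b\in\Omega$, we have $\partial g=\partial h+\operatorname{Im}A^*$ on $\mathcal F$ [24, Theorems 6.6 and 23.8]. So $P(z',s')\neq\emptyset$ whenever $s'\in\partial\Phi(z')$. For any $p'$ in this set and $T\ge T_0>0$,
$$\|p-p'\|\le C(2+T)\le C(1+2/T_0)T.\qquad∎$$

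### 5.1 Polyhedral composite terms

Here $g$, $g^*$ and $h^*$ are polyhedral, and $\partial g=\partial h+\operatorname{Im}A^*$ on $\mathcal F$. For $\sigma\in\operatorname{dom}g^*$, define
$$Q(\sigma):=\{p:h^*(\sigma-A^*p)+\langle p,b\rangle\le g^*(\sigma)\}.$$
If $\sigma\in\partial g(z)$, then $g^*(\sigma)=\langle\sigma,z\rangle-h(z)$. The Fenchel–Young inequality therefore gives
$$Q(\sigma)=\{p:\sigma-A^*p\in\partial h(z)\}\ne\emptyset.\tag{19}$$

The set $Q(\sigma)$ has the form $\{p:Bp\le a(\sigma)\}$, where $B$ is fixed and $a(\sigma)$ is an affine function of $(\sigma,g^*(\sigma))$. A polyhedral function is Lipschitz on its domain. By (R1), there is $\kappa_1$ such that
$$\operatorname{dist}(p,Q(\sigma'))\le\kappa_1\|\sigma-\sigma'\|\qquad\text{whenever }p\in Q(\sigma)\text{ and }Q(\sigma')\neq\emptyset.\tag{20}$$

The nonempty sets $\partial h^*(\xi)$ form a finite family of polyhedra $S$. Choose $\varrho>0$ smaller than $\operatorname{dist}(b,A(S))$ for every such $S$ with $b\notin A(S)$.

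Now let $p\in P(z,s)$ with $\|Az-b\|\le\varrho$. Put $\sigma:=s-\nabla f(z)$ and $\xi:=\sigma-A^*p\in\partial h(z)$. Since $z\in\partial h^*(\xi)$, the choice of $\varrho$ provides $\bar z\in\partial h^*(\xi)$ with $A\bar z=b$. Thus $\xi\in\partial h(\bar z)$ and $\sigma\in\partial g(\bar z)$, so $p\in Q(\sigma)$ by (19).

If $s'\in\partial\Phi(z')$, then (19) also gives $P(z',s')=Q(s'-\nabla f(z'))\ne\emptyset$. By (20),
$$\operatorname{dist}(p,P(z',s'))\le\kappa_1\big(L\|z-z'\|+\|s\|+\|s'\|\big),$$
which proves (M).

If $f$ is quadratic, the graph of $\partial\Phi$ is a finite union of convex polyhedra. Then (R2) gives the error bound in Lemma 5.1. The stationary set is also a finite union of convex polyhedra. By (18) with $s=0$, the function $\phi$ has zero derivative along every segment of that set, so it is constant on each polyhedron. Lemma 5.1 gives (L$_{1/2}$), and a) is proved. ∎

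### 5.2 Semialgebraic composite terms

For $(v,b)\in\mathbb R^n\times\Omega$, define
$$W(v,b):=\min\big\{h(z)+\tfrac12\|z-v\|^2:Az=b\big\}.$$
This function is finite, jointly convex and semialgebraic, and it does not depend on $f$. Since $W(\cdot,b)$ is a Moreau envelope, $\nabla_vW(\cdot,b)$ is $1$-Lipschitz. By convexity, $W$ and $\nabla_vW$ are bounded on compact sets.

The next lemma gives smoothness in $b$ that is uniform in $v$.

**Lemma 5.3.** *Almost every $b\in\Omega$ has the following property. For every open ball $X\subset\mathbb R^n$, there is a neighborhood $Y$ of $b$ such that $W$ has a Lipschitz gradient on $X\times Y$.*

*Proof.* Fix a ball $X$, a coordinate vector $\mathbf e$ of $\mathbb R^l$, and a compact cube $Y_0\subset\Omega$. Choose $t_0>0$ with $Y_0+[-t_0,t_0]\mathbf e\subset\Omega$. For $b\in Y_0$, put
$$\Delta(v,b,t):=\frac{W(v,b+t\mathbf e)-2W(v,b)+W(v,b-t\mathbf e)}{t^2},\qquad K(b):=\sup_{v\in X,\ 0<t\le t_0}\Delta(v,b,t).$$

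We claim that $K$ is finite almost everywhere. Otherwise, by (R4), $K=\infty$ on a segment $b(x)=b^0+x\mathbf e$, $x\in[0,x_0]$. By (R4) again, there is a semialgebraic map $(\mu,x)\mapsto v_\mu(x)\in X$, defined for $\mu\ge1$, such that
$$\sup_{0<t\le t_0}\Delta(v_\mu(x),b(x),t)>\mu.\tag{21}$$
Set $W_\mu(x):=W(v_\mu(x),b(x))$ and $y_\mu(x):=\nabla_vW(v_\mu(x),b(x))$.

The components of $v_\mu$, $W_\mu$ and $y_\mu$ are semialgebraic in $(\mu,x)$ and uniformly bounded. By (R4), there is $t_1>0$ such that every $\mu$ admits an interval $(x_\mu-4t_1,x_\mu+4t_1)$ on which all these components are $C^2$ with monotone first and second derivatives.

If a function is bounded by $C$ and has a monotone derivative, then that derivative is at most $2C/t_1$ in absolute value at distance more than $t_1$ from the endpoints. This follows by comparing it with the two adjacent difference quotients. Applying this observation twice bounds the first and second derivatives of all the components on $[x_\mu-t_1,x_\mu+t_1]$, uniformly in $\mu$.

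Let $\bar v:=v_\mu(x_\mu)$. Since $\nabla_vW$ is $1$-Lipschitz in $v$,
$$W(\bar v,b(x))\le W_\mu(x)+\langle y_\mu(x),\bar v-v_\mu(x)\rangle+\tfrac12\|\bar v-v_\mu(x)\|^2,$$
with equality at $x=x_\mu$. The right side has a second derivative bounded uniformly in $\mu$ on $[x_\mu-t_1,x_\mu+t_1]$. Hence $\Delta(\bar v,b(x_\mu),t)$ is uniformly bounded for $t\le t_1$. For $t>t_1$, it is uniformly bounded because $W$ is. This contradicts (21) for large $\mu$ and proves the claim.

By (R4), $K$ is bounded near almost every point of $Y_0$. Repeat the argument for all coordinate vectors and for countably many balls and cubes exhausting $\mathbb R^n$ and $\Omega$. For almost every $b$ and every $X$, we obtain a ball $Y$ about $b$ such that the second difference quotients of $W$ in all coordinate directions, with small steps, are bounded on $X\times Y$. In the directions of $v$ the bound is $1$.

The mollifications of $W$ therefore have positive semidefinite Hessians with uniformly bounded diagonals. Passing to the limit shows that $\nabla W$ exists and is Lipschitz on $X\times Y$. ∎

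To prove b), fix $b$ as in Lemma 5.3 and any $f$ satisfying (A2). Let $p\in P(z,s)$, $z'\in\mathcal F$ and $p'\in P(z',s')$, and suppose that $T$ is small. Put
$$v:=z+s-\nabla f(z),\qquad v':=z'+s'-\nabla f(z').$$
By (B), both points lie in a fixed ball $X$. Also $Az\in Y$, since $\|Az-b\|\le\|A\|T/m$.

The inclusion $v-z-A^*p\in\partial h(z)$ says that $z$ minimizes $h+\frac12\|\cdot-v\|^2+\langle p,A\,\cdot\rangle$. Hence $-p$ is a subgradient of $W(v,\cdot)$ at $Az$, that is, $p=-\nabla_bW(v,Az)$. Likewise $p'=-\nabla_bW(v',b)$. Therefore
$$\|p-p'\|=\mathcal O\big(\|v-v'\|+\|Az-b\|\big)=\mathcal O(T),$$
and Lemma 5.2 gives (M). ∎

### 5.3 Arbitrary convex composite terms

Define a Lipschitz map of $\mathbb R^n\times\mathbb R^l$ into itself by
$$N(v,p):=\big(z-v-\nabla f(z)-A^*p,\ Az\big),\qquad z:=\operatorname{prox}_h(v).$$
Fix $(q,b)$ with $b\in\Omega$ and with the property in (R3). Almost every pair in $\mathbb R^n\times A(\operatorname{dom}h)$ qualifies. In the rest of the proof, $P$, $\phi$ and $\Phi$ refer to the problem with $f+\langle q,\cdot\rangle$ in place of $f$.

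The relation $p\in P(z,s)$ holds exactly when there is $v$ with
$$z=\operatorname{prox}_h(v),\qquad N(v,p)=(q-s,Az).$$
In that case $v=z+s-q-\nabla f(z)-A^*p$. By (B) and Lemma 5.2, the set of $(v,p)$ with $\|N(v,p)-(q,b)\|\le\varrho$ is compact.

At each $\xi^*\in N^{-1}(q,b)$ the derivative of $N$ is invertible. Hence $\|\xi-\xi^*\|=\mathcal O(\|N(\xi)-(q,b)\|)$ near $\xi^*$. By compactness, there are finitely many stationary pairs $(z^j,p^j)$. Moreover, since $\operatorname{prox}_h$ is nonexpansive, there is $H$ such that
$$\min_j\big(\|z-z^j\|+\|p-p^j\|\big)\le H\big(\|s\|+\|Az-b\|\big)\tag{22}$$
whenever $p\in P(z,s)$ and $\|s\|+\|Az-b\|$ is small. The points $z^j$ are distinct, because each $P(z^j,0)$ is convex and finite.

Now let $p\in P(z,s)$, $z'\in\mathcal F$ and $p'\in P(z',s')$, with $T$ small. By (22), the pairs $(z,p)$ and $(z',p')$ lie within $\mathcal O(T)$ of stationary pairs $(z^j,p^j)$ and $(z^i,p^i)$. Then $\|z^j-z^i\|=\mathcal O(T)$, which forces $i=j$ when $T$ is small enough. Thus $\|p-p'\|=\mathcal O(T)$, and Lemma 5.2 gives (M). Finally, (22) and Lemma 5.1 give (L$_{1/2}$). ∎

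## 6 Proof of Theorem 3.5

We construct orbits that rotate at a constant angular speed.

On the ball $\|z\|\le3$,
$$h(u,w)=\max_{|\nu|\le1}\Big\{\tfrac12|u|^2+\operatorname{Re}\big[\bar\nu\,(\tfrac12u^2-w)\big]\Big\}.$$
Each function in the maximum is convex, since its Hessian in $u$ has eigenvalues $1\pm|\nu|$. Thus $h$ is convex. On the feasible set $\phi=|u|^2/4$, so $0$ is the only stationary point. The formula also shows that $(u+\nu\bar u,-\nu)\in\partial h(u,w)$ whenever $\|z\|\le3$ and
$$\tfrac12u^2-w=t\nu,\qquad t\ge0,\qquad|\nu|\le1,\qquad t(1-|\nu|)=0.\tag{23}$$

Each of the three methods is described by
$$0\in\partial\phi(z_k)+(0,p_k)+\big(g_1(u_k-u_{k-1}),\ g_2(w_k-w_{k-1})\big),\qquad p_k=p_{k-1}+cw_k,\tag{24}$$
with $g_1>0$ and $g_2\ge0$:

- for PAL, $g_1=g_2=1/\lambda$;
- for LAL, $g_1=c/\tau+3/2$ and $g_2=c/\tau-c$;
- for ADMM, $g_1=c$ and $g_2=0$.

For ADMM we start with $y_0=u_0$ and a zero multiplier for the constraint $u-y=0$. The iteration then keeps $y_k=u_k$ and keeps that multiplier at zero. In every case the subproblems are strongly convex, so (24) determines the iterates.

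We seek a solution of the form
$$u_k=ae^{ik\omega},\qquad(w_k,p_k,\nu_k)=e^{2ik\omega}(w,p,\nu),$$
with $a>0$ and $0<\omega\le\pi/2$. Substitution shows that (23) and (24) hold if
$$\nu=\tfrac12-g_1(1-e^{-i\omega}),\qquad\zeta:=\frac c{1-e^{-2i\omega}}+g_2(1-e^{-2i\omega}),\qquad w=\frac\nu\zeta,\qquad p=\frac{cw}{1-e^{-2i\omega}},$$
and
$$\tfrac12a^2=\nu\Big(\frac1\zeta+t\Big),\qquad t\ge0,\qquad|\nu|\le1,\qquad t(1-|\nu|)=0.\tag{25}$$

For $\omega\in(0,\pi/2]$ we have $\operatorname{Im}\nu<0$ and $\operatorname{Re}\zeta\ge c/2$. Hence $\arg\nu\in(-\pi,0)$ and $\arg\zeta\in(-\pi/2,\pi/2)$ depend continuously on $\omega$. As $\omega\downarrow0$, we have $\nu\to1/2$ and $\arg\zeta\to-\pi/2$. At $\omega=\pi/2$, we have $\arg\zeta=0>\arg\nu$. So there is a first $\omega$ at which $\arg\nu=\arg\zeta$ or $|\nu|=1$.

- If $\arg\nu=\arg\zeta$, then $\nu/\zeta>0$, and (25) holds with $t=0$.
- Otherwise $|\nu|=1$ and $-\pi/2<\arg\zeta<\arg\nu<0$. As $t$ increases from $0$ to $\infty$, $\arg(1/\zeta+t)$ decreases from $-\arg\zeta$ to $0$. It therefore equals $-\arg\nu$ for some $t>0$, and this $t$ gives (25).

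In both cases $a>0$ and $0<|w|\le2/c$. In the second case, $0<\operatorname{Re}\nu\le1/2$, so $|\operatorname{Im}\nu|\ge\sqrt3/2$. Since $w+t\nu$ is real, $t\le2|w|/\sqrt3$. In both cases, therefore,
$$a^2\le2(|w|+t)\le9/c.$$
For $c\ge2$, the orbit lies in the interior of $\operatorname{dom}h$, as required. Finally, $p=\nu-g_2(1-e^{-2i\omega})w$ gives $|p|\le1+4g_2/c$, which stays bounded as $c\to\infty$ for each method. ∎

## 7 Concluding remarks

The classical multiplier update with a large constant penalty is globally convergent for nonconvex problems whenever multipliers satisfy (M). This condition holds for all polyhedral composite terms and, with bounded feasible sets, for almost every instance with a general convex term. A Slater condition alone is not enough.

The threshold for $c$ is given by (15), but $\kappa$ and $\varrho$ are usually unknown and may be very unfavorable. For PAL and LAL, one can avoid estimating them by interleaving runs with $c=2,4,8,\dots$ and giving the $j$-th run a fraction $2^{-j}$ of the work. Since (2) is checkable, the bounds of Theorem 3.4 are preserved up to a constant factor.

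Three questions remain open. The first is to bound the threshold polynomially for natural random models. The second is whether the nonconvergence in Theorem 3.5 occurs from an open set of starting points. The third is whether the potential of Section 4 extends to nonlinear constraints.
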